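# Extending Hipp's Theorem to Vector-Valued Sufficient Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which statistical models admit a low-dimensional sufficient statistic when the densities are only assumed to be positive. Hipp (1974) showed that a real-valued, locally Lipschitz sufficient statistic forces an exponential family. We settle the vector-valued case. If $n>k$ observations admit a locally Lipschitz sufficient statistic in $\mathbb R^k$, then each log-likelihood ratio is the sum of an exponential family term of order at most $k$ and a term that is locally constant outside a fixed closed null set. For $k\ge2$ the second term cannot be removed, even when the densities are continuous and the statistic is smooth. Conversely, every model of this form has Lipschitz sufficient statistics of bounded dimension. No weaker modulus of continuity for the statistic restricts the model at all. Finally, absolute continuity of the log-likelihood ratios restores the classical conclusion.

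## 1 Introduction

An exponential family summarizes a sample of any size by a fixed number of sums. The theorem of Darmois (1935), Koopman (1936) and Pitman (1936) states that, among smooth models with a common support, no other family can be summarized in fixed dimension. Some regularity is needed, because a continuous real-valued function of the sample can be one-to-one outside a null set and hence sufficient for every model with densities (Denny, 1964). Hipp (1974) showed that all of the regularity can be placed on the statistic: if a locally Lipschitz real-valued statistic is sufficient for $n\ge 2$ observations, the model is a one-parameter exponential family. To our knowledge, the case of a statistic with two or more components has remained open.

A simple example shows what changes in higher dimension. Divide the line into countably many intervals and take all positive densities that are constant on each of them. The likelihood then depends only on which cell of a grid contains the sample. Assign to each cell its own ray in the plane, and let the statistic move along that ray inside the cell and return to the origin at the boundary. This gives a smooth two-dimensional sufficient statistic for an infinite-dimensional model. We ask whether labeling cells is the only way in which a Lipschitz statistic can escape the classical theorem.

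We show that it is. If a locally Lipschitz statistic with $k$ components is sufficient for $n>k$ observations, then the model has the *piecewise exponential* representation

$$\log\frac{p_\theta(x)}{p_{\theta_0}(x)}=\eta(\theta)\cdot t(x)+c_\theta(x).$$

Here $t$ has $k$ components and is locally Lipschitz outside a closed null set $Z$, and $c_\theta$ is locally constant outside $Z$. Neither $t$ nor $Z$ depends on $\theta$. The densities need only be measurable and positive, and the observations may be multivariate.

The proof has two parts. The first is a cancellation step. Holding some observations fixed removes their common contribution to the likelihood, and along the remaining observations sufficiency becomes a conservation law for a bounded divergence-free vector field. The second part turns this law into regularity. The components of the field may have disjoint supports, so there may be no point at which each observation can be solved for in terms of the others. We show that either the observations can be solved for jointly on suitable sets, or one more observation can be cancelled. Induction then makes the likelihood ratios locally Lipschitz outside a closed null set.

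We also prove a converse, which uses one additional dimension to label the cells. Thus the piecewise exponential families are exactly the models with locally Lipschitz sufficient statistics of bounded dimension. Table 1 collects the results.

**Table 1.** Overview of the results, for $n>k$.

| Statistic | Model | Conclusion | Result |
|---|---|---|---|
| Locally Lipschitz, in $\mathbb R^k$ | Positive densities | Piecewise exponential of order $\le k$ | Theorem 1 |
| Lipschitz, in $\mathbb R^{\max\{d+1,2\}}$ | Piecewise exponential of order $d$ | A sufficient statistic exists | Proposition 2 |
| Any weaker modulus, in $\mathbb R$ | Positive densities | No restriction | Proposition 4 |
| Locally Lipschitz, in $\mathbb R^k$ | + Absolute continuity | Exponential of order $\le k$ | Corollary 5 |

We apply the results to location models and to exact aggregation of demand. The Laplace and Cauchy location models admit no Lipschitz reduction of the sample by even one dimension. In demand aggregation, individual demand may jump at fixed thresholds, but not at thresholds that move continuously with prices.

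Section 1.1 reviews earlier work and Section 2 fixes the setting. Section 3 gives the characterization, and Section 4 specializes it to exponential families. Section 5 contains the applications and Section 6 concludes. All proofs are collected in the appendix.

### 1.1 Related Literature

One line of work places regularity on the densities. Dynkin (1951) and Barankin and Maitra (1963) use differentiable densities. Barndorff-Nielsen and Pedersen (1968) allow a continuous statistic, with continuous densities when $k=1$ and continuously differentiable densities when $k>1$. Their theorem requires the likelihood to factor at every sample point. We use the measure-theoretic definition, under which it factors only almost everywhere. Cavalcante and Patriota (2026) discuss the consequences of this distinction for minimal sufficiency.

A second line places regularity on the statistic, with the real-valued case as its main object (Brown, 1964; Denny, 1970). The closest result to ours is that of Hipp (1974). For $k=1$ on the real line, his conclusion is stronger than Theorem 1, since it has no locally constant term. Section 3.1 shows that this conclusion fails for every $k\geq2$. Proposition 4 is a quantitative version of the example of Denny (1964), which Izzo (2016) extends to metric spaces.

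Our proof draws on three existing ideas. Obtaining regularity for a functional equation by integrating it is standard (Járai, 2005), although the usual differentiability results require smoother inner functions than ours. Passing to nonlinear functions of a conserved quantity is the renormalization of DiPerna and Lions (1989); Alberti, Bianchini and Crippa (2014) study it for planar fields generated by a Lipschitz function. Finally, the removal procedure in Lemma 10 is a continuous analogue of the core decomposition of a graph (Seidman, 1983).

## 2 Setting

The sample space $X\subseteq\mathbb R^m$ is nonempty and open. A *model* is a family $(p_\theta)_{\theta\in\Theta}$ of strictly positive Borel probability densities on $X$. Null sets refer to Lebesgue measure, denoted by $|\cdot|$. Fix $\theta_0\in\Theta$ and write $\ell_\theta=\log(p_\theta/p_{\theta_0})$.

By the factorization theorem (Halmos and Savage, 1949), a Borel statistic $T:X^n\to\mathbb R^k$ is *sufficient* for $n$ independent observations if and only if, for each $\theta$, there is a Borel function $g_\theta$ with

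$$\sum_{i=1}^n\ell_\theta(x_i)=g_\theta(T(x))\quad\text{for almost every }x\in X^n.\tag{1}$$

Let $k_n$ be the least $k\ge1$ for which a locally Lipschitz sufficient statistic $T:X^n\to\mathbb R^k$ exists.

**Definition.** The *order* of the model is the dimension of the span of $(\ell_\theta)_{\theta\in\Theta}$ modulo almost everywhere constant functions. The model is an *exponential family* if its order is finite.

## 3 Piecewise Exponential Families

We allow the normalizing constant of an exponential family to vary across the pieces of the sample space.

**Definition.** The model is *piecewise exponential of order at most $d$* if there are a relatively closed null set $Z\subset X$ and a locally Lipschitz map $t:X\setminus Z\to\mathbb R^d$ such that, for each $\theta$,

$$\ell_\theta=\eta(\theta)\cdot t+c_\theta\quad\text{almost everywhere}\tag{2}$$

for some $\eta(\theta)\in\mathbb R^d$ and some locally constant $c_\theta:X\setminus Z\to\mathbb R$. The least such $d\geq0$ is the *piecewise order*.

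**Theorem 1 (Piecewise Exponential Representation).** If $n>k$ and a locally Lipschitz statistic $T:X^n\to\mathbb R^k$ is sufficient, then the model is piecewise exponential of order at most $k$.

A single sample size $n>k$ is enough. The inequality cannot be relaxed, since for $m=1$ the sample itself is a sufficient statistic of dimension $n$. The theorem includes a regularity statement: likelihood ratios that are only assumed to be measurable must be locally Lipschitz on a common open set of full measure.

**Proposition 2 (Converse).** If the model is piecewise exponential of order at most $d$, then for every $n$ it has a Lipschitz sufficient statistic of dimension $\max\{d+1,2\}$. If $t$ is $C^\infty$, the statistic can be chosen $C^\infty$.

**Corollary 3 (Bounded Dimension).** The sequence $(k_n)$ is bounded if and only if the model is piecewise exponential. If the piecewise order is $d$, then $d\le k_n\le\max\{d+1,2\}$ for all $n>d$.

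Corollary 3 is immediate from the two preceding results. It locates $k_n$ to within one. We do not determine which value occurs for every irregular model, but Section 4 gives the exact value for locally Lipschitz densities on an interval.

### 3.1 The Role of the Locally Constant Term

Continuity of the densities does not eliminate $c_\theta$. Let $X=(0,1)$, let $C$ be the Cantor function, and set

$$p_\theta(x)\propto\frac1{1+(C(x)-\theta)^2},\qquad\theta\in\mathbb R.$$

These densities are positive, continuous, and locally constant outside the Cantor set. By Proposition 2, the model has a $C^\infty$ sufficient statistic in $\mathbb R^2$ for every $n$. However, the functions $u\mapsto\log(1+(u-\theta)^2)$ are linearly independent modulo constants on $(0,1)$, because their derivatives have distinct complex poles. Hence the model has infinite order, and the literal extension of Hipp's theorem is false for every $k\ge2$.

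### 3.2 The Role of the Lipschitz Condition

We next show that no weaker modulus of continuity can replace the Lipschitz condition.

**Proposition 4 (Weaker Moduli).** Let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing with $\omega(s)/s\to\infty$ as $s\downarrow0$. For every $N$ there is a function $T:\mathbb R^N\to\mathbb R$ that satisfies $|T(x)-T(y)|\le\omega(|x-y|)$ and is one-to-one outside a null set. For $N=mn$, it is sufficient for every model.

In particular, one real-valued statistic can be locally Hölder of every exponent below one and sufficient for all models at once.

## 4 Exponential Families

The term $c_\theta$ can change only across the null set $Z$. Absolute continuity rules out such changes.

**Corollary 5 (Exponential Representation).** Let $X$ be connected and let $\ell_\theta\in W^{1,1}_{\rm loc}(X)$ for every $\theta$. If $n>k$ and a locally Lipschitz statistic $T:X^n\to\mathbb R^k$ is sufficient, then the model is an exponential family of order at most $k$. If $X$ is an interval, every $\ell_\theta$ is locally Lipschitz, and the order is $d\in\{1,2,\dots,\infty\}$, then $k_n=\min\{n,d\}$.

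## 5 Examples and Applications

### 5.1 Location Models

For the Laplace location model, $\ell_\theta(x)=|x|-|x-\theta|$. These functions are Lipschitz and have kinks at different points, so the order is infinite and Corollary 5 gives $k_n=n$. The theorems for continuously differentiable densities do not cover this model. The same conclusion holds for the Cauchy location model, by the argument with poles in Section 3.1.

Theorem 1 also covers discontinuous densities. Let $p_\theta(x)=p(x-\theta)$, where $\log p$ is piecewise smooth with finitely many jumps and at least one. All but finitely many points of $\mathbb R$ are jump points of some $\ell_\theta$. No null set $Z$ contains them all, so again $k_n=n$.

### 5.2 Exact Aggregation

The proof of Theorem 1 uses only equation (1), and applies to any family of real Borel functions. Suppose that a household with characteristics $x\in X$ demands $f(\pi,x)$ units of a good at prices $\pi$. Exact aggregation requires that

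$$\sum_{i=1}^nf(\pi,x_i)=G(\pi,T(x_1,\dots,x_n))$$

for a vector $T$ of $k<n$ indices. Under differentiability, Lau (1982) shows that demand must be a finite sum of products of functions of prices and functions of characteristics.

Assume only that $f$ and $G$ are Borel, that $T$ is locally Lipschitz, and that the identity holds almost everywhere for each $\pi$. Theorem 1 gives $f(\pi,\cdot)=\eta(\pi)\cdot t+c_\pi$, with $c_\pi$ locally constant outside a closed null set that does not depend on prices. Jumps at fixed eligibility thresholds are therefore compatible with aggregation. A jump at a cutoff income that sweeps through an interval as prices vary is not.

## 6 Conclusion

A Lipschitz statistic of lower dimension than the sample size can carry two kinds of information: finitely many sums, and the labels of the pieces in which the observations fall. With positive densities, these are the only possibilities. Absolute continuity removes the labels and yields the classical theorem, whereas any weakening of the Lipschitz modulus removes every restriction on the model.

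# Appendix to "Extending Hipp's Theorem to Vector-Valued Sufficient Statistics"

A *box* is a product of bounded open intervals, and an empty product is a point of mass one. Differential equations are understood in the sense of distributions.

The *regular set* of a family of functions on an open set is the largest open subset on which each member equals a locally Lipschitz function almost everywhere. Its complement is the *singular set*. The singular set is relatively closed, and restricting the family to an open subset intersects the singular set with that subset.

## A Proof of Theorem 1

### A.1 Conservation Laws

For Lipschitz functions $v_1,\dots,v_{s-1}$ on a box $Q\subset\mathbb R^s$, the *cofactor field* $b\in L^\infty(Q;\mathbb R^s)$ is defined by
$$b\cdot e=\det(e,\nabla v_1,\dots,\nabla v_{s-1}),\qquad e\in\mathbb R^s.$$
For $s=1$, we have $b=1$. The Piola identity $\operatorname{div}b=0$ holds for smooth functions and extends to Lipschitz functions by mollification.

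**Lemma 6.** Let $b$ be a cofactor field on $Q$, and let $T:Q\to\mathbb R^k$ be Lipschitz with $b\cdot\nabla T_q=0$ almost everywhere for $q=1,\dots,k$. Then $\operatorname{div}(g(T)b)=0$ for every bounded Borel $g:\mathbb R^k\to\mathbb C$.

*Proof.* Fix $\zeta\in C_c^\infty(Q)$. For $g\in C_c^1(\mathbb R^k)$, the function $\zeta g(T)$ is Lipschitz with compact support. Hence
$$0=\int b\cdot\nabla(\zeta g(T))=\int g(T)\,b\cdot\nabla\zeta.$$
The image under $T$ of the signed measure $(b\cdot\nabla\zeta)\,dz$ is therefore zero, so the last integral vanishes for all bounded Borel $g$. ∎

**Lemma 7.** Let $Q\subset\mathbb R^{k+1}$ be a box, and let $T:Q\to\mathbb R^k$ and $u:Q\to\mathbb R^{k+1}$ be Lipschitz. If $u$ equals a Borel function of $T$ almost everywhere, then $\det Du=0$ almost everywhere.

*Proof.* We show by downward induction on $i$ that, for all indices $q_1,\dots,q_i$,
$$\det D(T_{q_1},\dots,T_{q_i},u_{i+1},\dots,u_{k+1})=0\quad\text{almost everywhere.}$$
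For $i=k+1$, two components repeat. Assume the claim for $i+1$, and let $b$ be the cofactor field of $T_{q_1},\dots,T_{q_i},u_{i+2},\dots,u_{k+1}$. Then $b\cdot\nabla T_q=0$ for every $q$. Since $u_{i+1}$ is bounded, Lemma 6 gives $b\cdot\nabla u_{i+1}=\operatorname{div}(u_{i+1}b)=0$. This is the claim for $i$. The case $i=0$ is the lemma. ∎

**Lemma 8.** Let $Y\subset\mathbb R^m$ and $D\subset\mathbb R^r$ be boxes, and let $f:Y\to\mathbb R$ and $S:D\to\mathbb R$ be Borel. Suppose that $J\in L^\infty(Y\times D)$ and $F^1,\dots,F^m\in L^\infty(Y\times D;\mathbb R^r)$ satisfy

$$\partial_{y_\beta}\big(e^{\mathrm i\xi(f(y)+S(w))}J\big)+\operatorname{div}_w\big(e^{\mathrm i\xi(f(y)+S(w))}F^\beta\big)=0\quad\text{for all }\xi\in\mathbb Q,\ \beta\le m.\tag{A.1}$$

After a change on a null set of $y$, the map $y\mapsto J(y,\cdot)\in L^\infty(D)$ is weak\* continuous and bounded by $\|J\|_\infty$. Set $A_\psi(y)=\int_D\psi J(y,\cdot)$, and let $G$ be the open set of $y$ for which $J(y,\cdot)\ne0$ in $L^\infty(D)$. Then:

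1. if $\psi\in W^{1,1}(D)$ has compact support, then $A_\psi$ is Lipschitz and $\partial_\beta A_\psi=\int_DF^\beta\cdot\nabla\psi$;
2. $f$ equals a continuous function almost everywhere on $G$;
3. if $\psi\in C_c^\infty(D)$ and $S$ is essentially bounded on $\operatorname{supp}\psi$, then $fA_\psi+A_{\psi S}$ equals a locally Lipschitz function almost everywhere on $G$.

*Proof.* Fix $\psi\in C_c^\infty(D)$ and put $H_\xi(y)=e^{\mathrm i\xi f(y)}\int_D\psi e^{\mathrm i\xi S}J(y,\cdot)$. By (A.1),

$$\partial_\beta H_\xi=\int_De^{\mathrm i\xi(f+S)}F^\beta\cdot\nabla\psi.\tag{A.2}$$

Thus $H_\xi$ equals an $L$-Lipschitz function almost everywhere, with $L$ independent of $\xi\in\mathbb Q$.

Take $\xi=0$ and let $\psi$ range over a countable set that is dense in $L^1(D)$. It follows that $y\mapsto J(y,\cdot)$ is bounded and weak\* uniformly continuous on a set of full measure, and so extends continuously to $Y$. Part 1 follows from (A.2) by approximating $\psi$ in $W^{1,1}$.

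For part 2, fix $y_0\in G$ and choose $\psi\in C_c^\infty(D)$ with $A_\psi(y_0)=1$. The function $a(\xi,y)=\int_D\psi e^{\mathrm i\xi S}J(y,\cdot)$ is jointly continuous, because $\xi\mapsto\psi e^{\mathrm i\xi S}$ is continuous in $L^1$. Choose $\xi_0>0$ and a closed ball $N$ around $y_0$ such that $|a|\ge1/2$ on $[-\xi_0,\xi_0]\times N$. For $y,y'\in N$ outside a fixed null set and rational $|\xi|\le\xi_0$,
$$\tfrac12\big|e^{\mathrm i\xi f(y)}-e^{\mathrm i\xi f(y')}\big|\le L|y-y'|+|a(\xi,y)-a(\xi,y')|.$$
Hence $\sup_{|\xi|\le\xi_0}|e^{\mathrm i\xi(f(y)-f(y'))}-1|\to0$ uniformly as $|y-y'|\to0$. This forces $f(y)-f(y')\to0$ uniformly, so $f$ is uniformly continuous on a subset of $N$ of full measure.

For part 3, subtract the case $\xi=0$ from (A.2), divide by $\mathrm i\xi$, and let $\xi\to0$. By part 2, $f+S$ is essentially bounded on $K\times\operatorname{supp}\psi$ for each compact $K\subset G$. Dominated convergence shows that $fA_\psi+A_{\psi S}$ has the locally bounded derivatives $\int_D(f+S)F^\beta\cdot\nabla\psi$ on $G$. ∎

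### A.2 Regularity Along a Conserving Field

In this subsection, $Q=I_1\times\dots\times I_s$ is a box, $\Theta$ is countable, and the functions $f_{\theta,j}:I_j\to\mathbb R$ are Borel. Let $R_j$ and $B_j$ be the regular and singular sets of $(f_{\theta,j})_{\theta\in\Theta}$. We fix a field $b\in L^\infty(Q;\mathbb R^s)$ that is *conserving*, meaning that

$$\operatorname{div}\Big(e^{\mathrm i\xi\sum_jf_{\theta,j}(z_j)}\,b\Big)=0\quad\text{for all }\xi\in\mathbb Q,\ \theta\in\Theta.$$

The subscript $-j$ omits coordinate $j$; thus $V_{-j}=\prod_{l\ne j}V_l$. Lemma 8 applies to each coordinate with $Y=I_j$, $J=b_j$ and $F^1=b_{-j}$. We write $b_j(a,\cdot)$ for the weak\* continuous section at $z_j=a$.

For a tuple $V=(V_1,\dots,V_s)$ of measurable sets $V_j\subseteq I_j$, define
$$\deg_j(a,V)=\int_{V_{-j}}|b_j(a,\cdot)|.$$
For $\kappa>0$, call $V$ a *$\kappa$-core* if $\sum_j|V_j\cap B_j|>0$ and, for each $j$, $\deg_j(a,V)\ge\kappa$ for almost every $a\in V_j\cap B_j$.

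**Lemma 9.** If $s\ge2$, there is no $\kappa$-core for any $\kappa>0$.

*Proof.* Suppose that $V$ is a $\kappa$-core.

*Step 1: Choose the domains.* Take compact sets $K_j\subseteq V_j$ that avoid the null sets on which the core inequality fails. Since $b$ is bounded, we can make $|V_j\setminus K_j|$ so small that $\sum_j|K_j\cap B_j|>0$ and $\deg_j(a,K)>0$ for every $a\in K_j\cap B_j$.

Let $G_j$ be the set of $a\in I_j$ for which $b_j(a,\cdot)$ does not vanish almost everywhere on $K_{-j}$. It is open by weak\* continuity, and $K_j\subseteq G_j\cup R_j$. Choose a finite union $W_j$ of open intervals with disjoint closures such that
$$K_j\subseteq W_j\quad\text{and}\quad\overline{W_j}\subseteq G_j\cup R_j.$$
These sets do not depend on $\theta$. Fix $\theta$ and write $f_j=f_{\theta,j}$. By Lemma 8(2), $f_j$ is essentially bounded on $W_j$.

*Step 2: Derive an integral equation.* Let $a\in\overline{W_j}$. If $a\in R_j$, then $f_j$ equals a Lipschitz function almost everywhere near $a$. Otherwise $a\in G_j$, and there is $\psi\in C_c^\infty(W_{-j})$ such that $A_\psi(y)=\int\psi b_j(y,\cdot)$ is nonzero at $a$. By Lemma 8(1) and (3), for almost every $y$ near $a$,
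$$f_j(y)=h_a(y)-\frac1{A_\psi(y)}\sum_{l\ne j}\int\psi(w)f_l(w_l)\,b_j(y,w)\,dw,$$
where $h_a$ and $1/A_\psi$ are Lipschitz.

Combine these identities using a finite smooth partition of unity on each $\overline{W_j}$. The tuple $f=(f_j)$ then satisfies $f=h+\mathcal Kf$ in $\mathcal H_0=\bigoplus_jL^2(W_j)$. Here $h$ is Lipschitz, and $\mathcal K$ is a finite sum of operators from $L^2(W_l)$ to $L^2(W_j)$ of the form
$$u\longmapsto\chi(y)\int\psi(w)u(w_l)\,b_j(y,w)\,dw,$$
with $\chi$ Lipschitz and $\psi\in C_c^\infty(W_{-j})$.

*Step 3: Apply the Fredholm alternative.* The operator $\mathcal K$ has a bounded kernel, so it is compact on $\mathcal H_0$. Let $\mathcal H_1=\bigoplus_jW^{1,2}(W_j)$. For $u\in W^{1,2}(W_l)$, Lemma 8(1) gives
$$\frac d{dy}\int\psi(w)u(w_l)\,b_j(y,w)\,dw=\int b_{-j}(y,w)\cdot\nabla_w\big(\psi(w)u(w_l)\big)\,dw.$$
Thus $(\mathcal Ku)'$ is obtained by applying operators with bounded kernels to $u$ and $u'$. Hence $\mathcal K$ is compact on $\mathcal H_1$ and maps $\mathcal H_1$ into Lipschitz functions.

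Let $P_0$ and $P_1$ denote $I-\mathcal K$ on $\mathcal H_0$ and $\mathcal H_1$. Both are Fredholm of index zero. Since $\mathcal H_1$ is dense in $\mathcal H_0$, restriction of functionals maps the annihilator of $\operatorname{ran}P_0$ injectively into that of $\operatorname{ran}P_1$. Therefore
$$\dim\ker P_1\le\dim\ker P_0=\operatorname{codim}\operatorname{ran}P_0\le\operatorname{codim}\operatorname{ran}P_1=\dim\ker P_1.$$
So the two kernels coincide, and restriction is a bijection between the two annihilators. Because $h\in\mathcal H_1\cap\operatorname{ran}P_0$, it follows that $h=P_1u$ for some $u\in\mathcal H_1$. Then $f-u\in\ker P_0\subset\mathcal H_1$. Hence $f\in\mathcal H_1$, and $f=h+\mathcal Kf$ is Lipschitz.

This holds for every $\theta$, so $W_j\subseteq R_j$ for every $j$. That contradicts $\sum_j|K_j\cap B_j|>0$. ∎

Since no core exists, the singular points can be ordered so that $b_j$ vanishes wherever coordinate $j$ comes first.

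**Lemma 10.** Let $s\ge2$ and $\Lambda=\sum_j|B_j|>0$. There are lower semicontinuous functions $\tau_j:I_j\to[0,\infty]$ such that $\{\tau_j<\infty\}\subseteq B_j$, $\tau_j<\Lambda$ almost everywhere on $B_j$, and, for almost every $z\in Q$,

$$\tau_j(z_j)=\min_l\tau_l(z_l)<\Lambda\quad\Longrightarrow\quad b_j(z)=0.\tag{A.3}$$

*Proof.* *Step 1: Remove points of small degree.* For a tuple $D$ of measurable sets $D_j\subseteq B_j$, write $\|D\|=\sum_j|D_j|$ and $D^c=(I_j\setminus D_j)_j$. Call $D$ *$\kappa$-removable* if, for each $j$, $\deg_j(a,D^c)\le\kappa$ for almost every $a\in D_j$. The empty tuple is $\kappa$-removable. Enlarging $D$ can only lower degrees, so the union of an increasing sequence of $\kappa$-removable tuples is $\kappa$-removable.

We claim that every $\kappa$-removable $D$ with $\|D\|<\lambda\le\Lambda$ extends to a $\kappa$-removable tuple of size exactly $\lambda$. By exhaustion, there is an extension $D'$ that is maximal, modulo null sets, among $\kappa$-removable tuples of size at most $\lambda$. Suppose that $\|D'\|<\lambda$. By Lemma 9, $D'^c$ is not a $\kappa$-core. So for some $j$, a subset of $B_j\setminus D_j'$ of positive measure has degree below $\kappa$. Adding a small part of it to $D_j'$ contradicts maximality.

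*Step 2: Pass to the limit.* Let $\mathbb D$ be the set of dyadic multiples of $\Lambda$ in $[0,\Lambda]$. For each $\nu\geq1$, Step 1 gives nested $2^{-\nu}$-removable tuples $D^\nu(\lambda)$ of size $\lambda$, for $\lambda=0,2^{-\nu}\Lambda,\dots,\Lambda$. Along a diagonal subsequence, the indicator of $D^\nu_j(\lambda)$ converges weak\* in $L^\infty(I_j)$ to some $q_j^\lambda$, for all $j$ and all $\lambda\in\mathbb D$. We choose versions that are nondecreasing in $\lambda$, with

$$0\le q_j^\lambda\le\mathbf 1_{B_j},\qquad q_j^0=0,\qquad\sum_j\int q_j^\lambda=\lambda.\tag{A.4}$$

Tensor products of bounded weak\* convergent sequences converge weak\*. Removability therefore yields
$$\int_Q|b_j(z)|\,q_j^\lambda(z_j)\prod_{l\ne j}\big(1-q_l^\lambda(z_l)\big)\,dz=0.$$
Let $A_j^\lambda\subseteq B_j$ be the support in $I_j$ of the measure $q_j^\lambda(a)\,da$, and set $q_j^\lambda=0$ outside it. The section $b_j(a,\cdot)$ vanishes on $\prod_{l\ne j}\{q_l^\lambda<1\}$ for almost every $a$ with $q_j^\lambda(a)>0$. These $a$ are dense in $A_j^\lambda$, so weak\* continuity gives

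$$b_j=0\quad\text{almost everywhere on }A_j^\lambda\times\prod_{l\ne j}\{q_l^\lambda<1\}.\tag{A.5}$$

*Step 3: Define the order.* Let $\tau_j(a)=\inf\{\lambda\in\mathbb D:a\in A_j^\lambda\}$, with $\inf\emptyset=\infty$. The sets $A_j^\lambda$ are relatively closed and increasing, so $\tau_j$ is lower semicontinuous, and it is finite only on $B_j$. By (A.4), $q_j^\lambda\to\mathbf 1_{B_j}$ in $L^1$ as $\lambda\uparrow\Lambda$. Hence $\tau_j<\Lambda$ almost everywhere on $B_j$.

Suppose that $c=\tau_j(z_j)=\min_l\tau_l(z_l)<\Lambda$. If some $\lambda\in\mathbb D$ with $\lambda>c$ satisfies $q_l^\lambda(z_l)<1$ for all $l\ne j$, then (A.5) applies. Otherwise, by monotonicity, some $l\ne j$ has $q_l^\lambda(z_l)=1$ for all $\lambda>c$. Also $q_l^\lambda(z_l)=0$ for $\lambda<c$ and for $\lambda=0$. For fixed $c$, (A.4) bounds the measure of the set of such $z_l$ by $\lambda''-\lambda'$ whenever $\lambda'<c<\lambda''$, or $\lambda'=0=c<\lambda''$. That set is therefore null. Since $c$ depends only on $z_j$, Fubini's theorem shows that the second case occurs only on a null set of $z$. ∎

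**Proposition 11.** For each $j$, $b_j=0$ almost everywhere on $\{z\in Q:z_j\in B_j\}$.

*Proof.* We use induction on $s$. If $s=1$, then $b$ and each $e^{\mathrm i\xi f_{\theta,1}}b$ are constant almost everywhere. Either $b=0$, or every $f_{\theta,1}$ is constant almost everywhere and $B_1$ is empty.

Let $s\ge2$, and suppose that
$$E=\bigcup_j\{z:z_j\in B_j,\ b_j(z)\ne0\}$$
has positive measure. Take the functions $\tau_j$ from Lemma 10. Let $M(z)=\min_l\tau_l(z_l)$, and let $N(z)$ be the set of indices attaining the minimum. Then $M<\Lambda$ almost everywhere on $E$.

Among the sets $N$ for which $\{z\in E:N(z)=N\}$ has positive measure, choose one of least cardinality. By lower semicontinuity and countability, there are a rational $\lambda<\Lambda$ and open intervals $U_l\subseteq I_l$, for $l\notin N$, such that $\tau_l>\lambda$ on $U_l$ and
$$\{z\in E:\ N(z)=N,\ M(z)\le\lambda,\ z_l\in U_l\text{ for all }l\notin N\}$$
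has positive measure. Put $U_l=I_l$ for $l\in N$, fix $j\in N$, and let $A=\{\tau_j\le\lambda\}\subseteq B_j$. Then

$$|E\cap(A\times U_{-j})|>0.\tag{A.6}$$

We claim that $b_j=0$ almost everywhere on $A\times U_{-j}$. A point $z$ of this set with $b_j(z)\ne0$ lies in $E$ and satisfies $M(z)\le\lambda$, so $N(z)\subseteq N$. By minimality, $N(z)=N$ for almost every such $z$. Then $j\in N(z)$, and (A.3) proves the claim.

We now cancel coordinate $j$. For $\psi\in C_c^\infty(U_{-j})$, the function $H_\xi$ in (A.2) has a Lipschitz version that vanishes almost everywhere on $A$. Its derivative therefore vanishes almost everywhere on $A$. Dividing by the common factor $e^{\mathrm i\xi f_{\theta,j}(a)}$ gives
$$\int e^{\mathrm i\xi\sum_{l\ne j}f_{\theta,l}(w_l)}\,b_{-j}(a,w)\cdot\nabla\psi(w)\,dw=0\quad\text{for almost every }a\in A.$$
Let $\xi$ range over $\mathbb Q$, $\theta$ over $\Theta$, and $\psi$ over a countable $C^1$-dense set. It follows that $b_{-j}(a,\cdot)$ is conserving on $U_{-j}$ for almost every $a\in A$. By the induction hypothesis, for each $l\ne j$, $b_l=0$ almost everywhere on the part of $A\times U_{-j}$ where $z_l\in B_l$. Together with the claim, this contradicts (A.6). ∎

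### A.3 From Sufficiency to Conserving Fields

We identify the lines parallel to a given coordinate axis with the points of $\mathbb R^{m-1}$. Write $x_{i,\alpha}$ for coordinate $\alpha$ of observation $i$.

**Lemma 12.** Let $X_1,\dots,X_n\subseteq\mathbb R^m$ be open, let $n>k$, and let $T:\prod_iX_i\to\mathbb R^k$ be locally Lipschitz. Let $\Theta$ be countable, and suppose that Borel functions $f_{\theta,i}$ and $g_\theta$ satisfy $\sum_if_{\theta,i}(x_i)=g_\theta(T(x))$ almost everywhere. Let $C_i\subseteq X_i$ have positive measure.

Then there are $r\le k$, open axis-parallel segments $\sigma_i\subset X_i$ for $i\le r$, a box $Y\subset X_{r+1}$, and bounded $J,F^1,\dots,F^m$ on $Y\times D$, where $D=\prod_{i\le r}\sigma_i$, such that:

1. for every $\theta$, (A.1) holds with $f=f_{\theta,r+1}$ and $S(w)=\sum_{i\le r}f_{\theta,i}(w_i)$;
2. $J\ne0$ on a subset of $(Y\cap C_{r+1})\times D$ of positive measure.

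The lines containing the segments can be chosen outside any given null set of lines.

*Proof.* Let $r\in\{0,\dots,k\}$ be maximal with the following property: for some $\alpha_1,\dots,\alpha_r$, the vectors $\partial T/\partial x_{i,\alpha_i}$, $i\le r$, are linearly independent on a subset of
$$X_1\times\dots\times X_r\times C_{r+1}\times\dots\times C_n$$
of positive measure. The value $r=0$ qualifies, and $r<n$. Choose $r$ components $v$ of $T$ whose Jacobian $J$ with respect to $w=(x_{i,\alpha_i})_{i\le r}$ is nonzero on a part of that subset of positive measure. For $r=0$, set $J=1$.

For every $\beta$, these $r$ vectors together with $\partial T/\partial x_{r+1,\beta}$ are linearly dependent almost everywhere on $X_1\times\dots\times X_{r+1}\times C_{r+2}\times\dots\times C_n$. This follows from maximality if $r<k$, and is automatic if $r=k$.

Fix all variables other than $w$ and $y=x_{r+1}$, with $x_i\in C_i$ for $i>r+1$. By Fubini's theorem, we can do so avoiding the prescribed null set of lines and in such a way that, on the resulting slice:

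- the functional equations hold almost everywhere;
- the linear dependences hold almost everywhere;
- $J\ne0$ on a set of positive measure with $y\in C_{r+1}$.

Choose a box $Y\times D$ with compact closure in the slice that retains the last property.

For each $\beta$, hold the other coordinates of $y$ fixed. The cofactor field of $v$ in the variables $(y_\beta,w)$ has the form $(J,F^\beta)$. Its inner product with $\nabla T_q$ is a minor of order $r+1$ formed from dependent columns, and so vanishes. The fixed observations contribute only a constant to $\sum_if_{\theta,i}$, so $e^{\mathrm i\xi(f+S)}$ is almost everywhere a bounded Borel function of $T$. Apply Lemma 6 for almost every value of the other coordinates of $y$, and integrate over them. This gives (A.1). ∎

**Proposition 13.** Suppose that (1) holds with $T$ locally Lipschitz, $n>k$, and $\Theta$ countable. Then the singular set $Z$ of $(\ell_\theta)_{\theta\in\Theta}$ is null.

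*Proof.* First consider the setting of Lemma 12 with $m=1$. At least one of the $n$ families $(f_{\theta,i})_\theta$ has a null singular set. Otherwise, take the $C_i$ to be these singular sets. Lemma 12 then gives a conserving field $(J,F^1)$ that contradicts Proposition 11.

Now call an axis-parallel line $L$ *bad* if the restrictions of the $\ell_\theta$ to $L\cap X$ have a singular set of positive length. Fix an axis. For almost every $n$-tuple of lines parallel to it, (1) holds almost everywhere on $\prod_i(L_i\cap X)$ for all $\theta$. If the bad lines had positive outer measure, Fubini's theorem would let us choose bad lines $L_1,\dots,L_n$, one at a time, forming such a tuple. This contradicts the first paragraph. Hence the bad lines form a null set.

Suppose that $|Z|>0$. Apply Lemma 12 with $C_i=Z$, avoiding the bad lines. Let $W\subseteq D$ be the product of the regular sets of the restrictions to the segments $\sigma_i$. It is open and has full measure in $D$. So there are $y_0\in Y\cap Z$ and $\psi\in C_c^\infty(W)$ with $A_\psi(y_0)\ne0$.

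For each $\theta$, the function $\psi S$ equals a compactly supported Lipschitz function almost everywhere. By Lemma 8(1), $A_\psi$ and $A_{\psi S}$ are Lipschitz. By Lemma 8(3), $\ell_\theta$ equals a locally Lipschitz function almost everywhere on $\{A_\psi\ne0\}$. This neighborhood of $y_0$ does not depend on $\theta$, which contradicts $y_0\in Z$. ∎

*Proof of Theorem 1.* First let $\Theta$ be countable. By Proposition 13, we may take every $\ell_\theta$ to be locally Lipschitz on $X\setminus Z$, where $Z$ is relatively closed and null. We show that the gradients $\nabla\ell_\theta$, viewed as functions modulo null sets, span a space of dimension at most $k$.

Suppose instead that the components of $\Phi=(\ell_{\theta_1},\dots,\ell_{\theta_{k+1}})$ have linearly independent gradients. Then the essential ranges of $\partial_1\Phi,\dots,\partial_m\Phi$ together span $\mathbb R^{k+1}$. Choose a basis from these ranges. For suitable $\beta_1,\dots,\beta_{k+1}$, we obtain
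$$\det\big(\partial_{\beta_1}\Phi(x_1),\dots,\partial_{\beta_{k+1}}\Phi(x_{k+1})\big)\ne0$$
on a subset of $(X\setminus Z)^{k+1}$ of positive measure.

Since $n\ge k+1$, Fubini's theorem lets us fix all variables except the $x_{i,\beta_i}$, $i\le k+1$, and choose a box in these variables with the following properties. The maps $T$ and $u=\sum_{i\le k+1}\Phi(x_i)$ are Lipschitz on the box, $u$ is almost everywhere a Borel function of $T$, and $\det Du\neq0$ on a set of positive measure. This contradicts Lemma 7.

Choose $t=(t_1,\dots,t_d)$, with $d\le k$, from among the $\ell_\theta$ so that their gradients form a basis of the span. For each $\theta$ there is $\eta(\theta)$ such that $\ell_\theta-\eta(\theta)\cdot t$ has zero gradient almost everywhere. This difference is locally Lipschitz, and hence locally constant, on $X\setminus Z$. This proves (2) for countable $\Theta$.

For general $\Theta$, local convergence in measure is separable and metrizable. So there is a countable $\Theta'\subseteq\Theta$ such that each $\ell_\theta$ is the almost everywhere limit of a sequence $\ell_{\theta_\nu}$ with $\theta_\nu\in\Theta'$. Take $Z$ and $t$ for $\Theta'$, and fix such a sequence.

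The differences $t(x)-t(x')$, with $x$ and $x'$ in a common component of $X\setminus Z$, span $\mathbb R^d$ because the gradients of the $t_l$ are independent. By continuity, they still span when $x$ and $x'$ are restricted to the set of full measure on which the sequence converges and (2) holds for each of its terms. For such pairs,
$$\eta(\theta_\nu)\cdot\big(t(x)-t(x')\big)=\ell_{\theta_\nu}(x)-\ell_{\theta_\nu}(x')$$
converges. Hence $\eta(\theta_\nu)$ converges. Then $c_{\theta_\nu}$ converges to a constant on each component, and (2) holds for $\theta$. ∎

## B Proofs of Proposition 2 and Corollary 5

*Proof of Proposition 2.* If $d=0$, replace $t$ by the zero function into $\mathbb R$. We may therefore assume $d\ge1$. The open set $\Omega=(X\setminus Z)^n$ has full measure in $X^n$ and countably many components. For each component $C$, choose a diffeomorphism $\Psi_C$ from $\mathbb R^d$ onto an open ball in $\mathbb R^d$, with the balls pairwise disjoint. Define
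$$\Xi(x)=\Psi_C\Big(\sum_it(x_i)\Big)\quad\text{for }x\in C.$$
The map $\Xi$ is locally Lipschitz on $\Omega$ and determines both $C$ and $\sum_it(x_i)$. By (2), each $\sum_i\ell_\theta(x_i)$ is almost everywhere a Borel function of $\Xi$.

Choose nonnegative $\chi_\nu\in C_c^\infty(\Omega)$ such that the sets $\{\chi_\nu>0\}$ cover $\Omega$. Each map $\chi_\nu\cdot(1,\Xi)$, extended by zero, is bounded and Lipschitz on $\mathbb R^{mn}$. For sufficiently small $\varepsilon_\nu>0$, the series
$$T=\sum_\nu\varepsilon_\nu\chi_\nu\cdot(1,\Xi)$$
defines a Lipschitz map into $\mathbb R^{d+1}$. On $\Omega$ we have $T_1>0$ and $\Xi=(T_2,\dots,T_{d+1})/T_1$, so $T$ is sufficient. If $t$ is $C^\infty$, choose $\varepsilon_\nu$ so that the $\nu$th term also has $C^\nu$ norm at most $2^{-\nu}$. Then $T$ is $C^\infty$. ∎

*Proof of Corollary 5.* Since $Z$ is null, Theorem 1 shows that the weak gradients $\nabla\ell_\theta$ span a space of dimension at most $k$. A function in $W^{1,1}_{\rm loc}(X)$ with zero gradient is constant almost everywhere, because $X$ is connected. Hence the order is at most $k$.

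For the second statement, the first gives $k_n\ge\min\{n,d\}$. The sample itself is sufficient, so $k_n\le n$. If $d<\infty$, let $t$ consist of $d$ of the $\ell_\theta$ that form a basis modulo constants. Then $\sum_it(x_i)$ is locally Lipschitz and sufficient, so $k_n\le d$. ∎

## C Proof of Proposition 4

*Proof.* Starting from $T_0=0$, we construct Lipschitz functions $T_\nu:\mathbb R^N\to\mathbb R$, numbers $\gamma_\nu>0$, and sets $E_\nu\subset[-\nu,\nu]^N$ such that:

1. $E_\nu$ is a finite union of disjoint closed cubes of diameter less than $1/\nu$, and $|[-\nu,\nu]^N\setminus E_\nu|\le2^{-\nu}$;
2. $T_\nu$ is constant on each of these cubes, and its values on different cubes differ by at least $\gamma_\nu$;
3. $\Delta_\nu=T_\nu-T_{\nu-1}$ satisfies $|\Delta_\nu(x)-\Delta_\nu(y)|\le2^{-\nu}\omega(|x-y|)$ and $\|\Delta_\nu\|_\infty\le2^{-\nu-2}\min\{1,\gamma_1,\dots,\gamma_{\nu-1}\}$.

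Suppose that $T_{\nu-1}$ is $L$-Lipschitz. Let $\delta\in(0,1)$, and let $h$ be the reciprocal of a positive integer. Let $\rho:\mathbb R\to\mathbb R$ be the continuous function that, for each integer $i$, equals $ih$ on $[ih,(i+1-\delta)h]$ and is affine on $[(i+1-\delta)h,(i+1)h]$. Let $E_\nu$ be the union of the products of these flat intervals that lie in $[-\nu,\nu]^N$. It covers a fraction $(1-\delta)^N$ of that cube, so we can fix $\delta$, independently of $h$, to obtain the measure bound in (1). Set
$$T_\nu(x)=T_{\nu-1}\big(\rho(x_1),\dots,\rho(x_N)\big)+e(x),$$
where $e$ is $1$-Lipschitz, bounded by $h$, constant on each cube, and chosen to make the finitely many values of $T_\nu$ on the cubes distinct. This gives (2).

The function $\Delta_\nu$ has Lipschitz constant at most $L'=L/\delta+L+1$, and $\|\Delta_\nu\|_\infty\le(L\sqrt N+1)h$. Choose $s_0>0$ such that $L's\le2^{-\nu}\omega(s)$ for $s\le s_0$. Then take $h$ so small that $2\|\Delta_\nu\|_\infty\le2^{-\nu}\omega(s_0)$ and the remaining bounds in (1) and (3) hold. This completes the construction.

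By (3), $T_\nu$ converges uniformly to a function $T$ with modulus $\omega$, and $\|T-T_\nu\|_\infty\le\gamma_\nu/4$. By the Borel–Cantelli lemma, $E=\liminf_\nu E_\nu$ has full measure. Distinct points $x,y\in E$ lie in different cubes of $E_\nu$ for large $\nu$, so $|T(x)-T(y)|\ge\gamma_\nu/2$. Thus $T$ is one-to-one on $E$.

Finally, $E$ is a countable union of compact sets, so the inverse of $T|_E$ is Borel. Every Borel function of the sample is therefore almost everywhere a Borel function of $T$, and $T$ is sufficient for every model. ∎
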